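\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Hol}{\mathcal{H}ol(\mathbb D)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[$H^\infty$ interpolation: extremal nodes and Zarouf's conjecture]
{$H^\infty$ interpolation in general function spaces:\\ extremal nodes and Zarouf's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30E05, 15A60; Secondary 30H10, 30H20, 41A17}
\keywords{$H^\infty$ interpolation, Blaschke product, rational function, Hardy spaces, weighted Bergman spaces}

\begin{abstract}
We study bounded interpolation of functions from an arbitrary space $X$ of holomorphic functions at $n$ nodes of the disc $|z|\le r<1$. We prove that the worst case is always a single node of multiplicity $n$. We settle Zarouf's conjecture on the size of the interpolation constant: its upper half holds for every $X$, and its lower half holds if and only if the norm of point evaluation satisfies a doubling condition. For Hardy and weighted Bergman spaces the two-sided estimates of Baranov and Zarouf are replaced by an asymptotic equality, uniform in $r$. Applications are given to functions of matrices and to embeddings of rational functions.
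\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disc, $\T$ its boundary, and $m$ and $\mathcal A$ the normalized length and area measures on $\T$ and $\D$. Throughout, $X$ is a Banach or quasi-Banach space which is continuously embedded in $\Hol$ and contains a function with $f(0)\ne0$. The basic examples, with $0<p<\infty$, are:
\begin{enumerate}
\item the Hardy spaces $H^p$, for which we put $v=m$ and $\gamma=1/p$;
\item the Bergman spaces $A^p(\beta)$, $\beta>-1$, for which we put
${\rm d}v=(\beta+1)(1-|z|^2)^\beta\dd\mathcal A$ and $\gamma=(2+\beta)/p$.
\end{enumerate}
In both cases $\|f\|_X^p=\int|f|^p\dd v$. The growth allowed in $X$ is measured by
\[
\varphi_X(t)=\sup\{|f(z)|:\ \|f\|_X\le1,\ |z|\le t\},\qquad 0\le t<1.
\]
In the two examples $\varphi_X(t)=(1-t^2)^{-\gamma}$, by subharmonicity and M\"obius invariance. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $X$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

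\subsection{Effective $H^\infty$ interpolation}

For $\sigma=(\lambda_1,\dots,\lambda_n)\in\D^n$ let
\[
B_\sigma=\prod_{j=1}^n b_{\lambda_j},\qquad b_\lambda=\frac{\lambda-z}{1-\bar\lambda z},\qquad
Q_\sigma=\prod_{j=1}^n(1-\bar\lambda_jz),
\]
and let $\sigma_{n,\lambda}=(\lambda,\dots,\lambda)\in\D^n$. The value of the Nevanlinna--Pick problem with data $f|_\sigma$, $f\in\Hol$, is
\[
\|f\|_\sigma=\inf\{\|g\|_\infty:\ g\in H^\infty,\ (f-g)/B_\sigma\in\Hol\}.
\]
We are concerned with the quantities
\[
c(\sigma,X,H^\infty)=\sup_{\|f\|_X\le1}\|f\|_\sigma,\qquad
C_{n,r}(X,H^\infty)=\sup_{|\lambda_1|,\dots,|\lambda_n|\le r}c(\sigma,X,H^\infty),
\]
where $n\ge1$ and $0\le r<1$. Zarouf \cite{Z1} conjectured that
\begin{equation}\label{conj}
C_{n,r}(X,H^\infty)\asymp\varphi_X\Big(1-\frac{1-r}{n}\Big)
\end{equation}
for general spaces ``of moderate growth''. (In \cite{Z1}, $\varphi_X(t)$ is the norm of evaluation at the point $t$. The two definitions agree for rotation invariant norms. For other norms all directions must be taken into account, as $X=(1+z)^{-1}H^\infty$ shows.) After the special cases treated in \cite{Z1,Z2}, Baranov and Zarouf obtained the following result.

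\begin{thm}[\cite{BZ1}]\label{old}
If $1\le p<\infty$ and $X=H^p$ or $X=A^p(\beta)$, then
\[
C_{n,r}(X,H^\infty)\asymp\Big(\frac n{1-r}\Big)^{\gamma}.
\]
\end{thm}

They later treated Beurling--Sobolev spaces \cite{BZ2}; see also \cite{ABZ}. In these works the upper bounds come from estimates in model spaces, and the lower bounds from test functions at a one-point sequence. Both are adapted to the particular space. In the present paper we
\begin{enumerate}
\item show that one-point sequences are exactly extremal, for all $X$, $n$ and $r$, and even for each individual function (Theorem \ref{one});
\item characterize the spaces for which \eqref{conj} holds (Theorem \ref{main});
\item find the order of $c(\sigma,X,H^\infty)$ for every $\sigma$ (Theorem \ref{indiv});
\item turn Theorem \ref{old} into an asymptotic equality, valid for all $p>0$ (Theorem \ref{asym}).
\end{enumerate}

\subsection{Motivations from matrix analysis}\label{sub:mat}

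Let $T$ be an $n\times n$ matrix with Hilbert space operator norm $\|T\|\le1$, and let $\sigma\in\D^n$ list its eigenvalues with algebraic multiplicities. By the Cayley--Hamilton theorem and von Neumann's inequality,
\begin{equation}\label{vN}
\|f(T)\|\le\|f\|_\sigma .
\end{equation}
The problem of maximizing $\|f(T)\|$ over contractions of spectral radius at most $r$ goes back to Pt\'ak \cite{P}, who showed that for $f=z^n$ one eigenvalue of multiplicity $n$ is extremal. General $f$ were considered by Pt\'ak and Young \cite{PY}. The maximum principles of Young \cite{Y} and Hayashi \cite{Ha} place the extremal nodes on the circle $|z|=r$. We show that they can be taken to coincide (Corollary \ref{mat}), a fact we have not found in the literature.

\subsection{Embedding theorems for rational functions}

Let $\mathcal P_n$ denote the polynomials of degree at most $n$, and let
\[
\mathcal R_{n,r}=\{u/Q_\sigma:\ u\in\mathcal P_n,\ |\lambda_1|,\dots,|\lambda_n|\le r\}.
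\]
We write $\mathcal E_{n,r}(Y,X)$ for the least constant $E$ such that $\|f\|_Y\le E\|f\|_X$ on $\mathcal R_{n,r}\cap X$. It is proved in \cite{BZ1} that $\mathcal E_{n,r}(H^\infty,A^p(\beta))\asymp(n/(1-r))^\gamma$ for $p\ge1$. Theorem \ref{emb} extends the upper bound to every $X$ and reduces the sharp constant to functions with one pole.

\subsection{Outline of the paper}

The results are stated in Section \ref{s2}. Section \ref{s3} contains a duality formula and an averaging lemma, and Section \ref{s4} the estimates of Blaschke products that we need. Upper bounds are proved in Section \ref{s5}, lower bounds in Section \ref{s6}, and the asymptotic formula in Section \ref{s7}.

\section{Main results}\label{s2}

A set $K\subset\D$ is \emph{hyperbolically convex} if it contains the hyperbolic segment joining any two of its points. Discs are examples.

\begin{thm}\label{one}
Let $K\subset\D$ be compact and hyperbolically convex. For all $n\ge1$, $\sigma\in K^n$ and $f\in\Hol$,
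\begin{equation}\label{eq:one}
\|f\|_\sigma\le\max_{\mu\in\partial K}\|f\|_{\sigma_{n,\mu}} .
\end{equation}
Consequently, for every $X$, $n$ and $r$,
\[
C_{n,r}(X,H^\infty)=\max_{|\mu|=r}c(\sigma_{n,\mu},X,H^\infty).
\]
For a rotation invariant norm the right-hand side equals $c(\sigma_{n,r},X,H^\infty)$.
\end{thm}

Let $J_n$ be the nilpotent $n\times n$ Jordan block. The matrix $b_\mu(J_n)$ is a contraction whose only eigenvalue is $\mu$.

\begin{cor}\label{mat}
For $f\in\Hol$, the maximum of $\|f(T)\|$ over $n\times n$ contractions of spectral radius at most $r<1$ equals $\max_{|\mu|=r}\|f(b_\mu(J_n))\|$. In particular, the maximum of $\|T^k\|$ is $\|b_r(J_n)^k\|$ for every $k\ge1$.
\end{cor}

We call $\varphi_X$ \emph{doubling} if there is a constant $D$ such that
\begin{equation}\label{doub}
\varphi_X\Big(\frac{1+t}2\Big)\le D\,\varphi_X(t),\qquad0\le t<1.
\end{equation}

\begin{thm}\label{main}
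For every $X$, $n\ge1$ and $r\in[0,1)$,
\begin{equation}\label{nine}
C_{n,r}(X,H^\infty)\le9\,\varphi_X\Big(1-\frac{1-r}n\Big).
\end{equation}
The two-sided estimate \eqref{conj} holds for all $n$ and $r$ if and only if $\varphi_X$ is doubling, and then its constants depend only on $D$. There is a Hilbert space with rotation invariant norm, $H^2\subset X\subset A^2(0)$, for which \eqref{conj} fails.
\end{thm}

Thus the conjecture is true if ``moderate growth'' means \eqref{doub}, and false if it only means polynomial growth. Besides $H^p$ and $A^p(\beta)$ with any $p>0$, the theorem covers for instance the Bloch space and BMOA, where $C_{n,r}\asymp\log\frac{2n}{1-r}$, and the Dirichlet space, where $C_{n,r}\asymp(\log\frac{2n}{1-r})^{1/2}$.

For an individual sequence the relevant parameter is
\[
M_\sigma=\|B_\sigma'\|_\infty=\max_{\zeta\in\T}\sum_{j=1}^n\frac{1-|\lambda_j|^2}{|\zeta-\lambda_j|^2}\ge n .
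\]
The bound $c(\sigma,H^2,H^\infty)\lesssim M_\sigma^{1/2}$ appears in \cite{Z1}. It turns out to be sharp for every $\sigma$.

\begin{thm}\label{indiv}
Suppose that \eqref{doub} holds and that the norm of evaluation at $z$ on $X$ depends only on $|z|$. Then, for every finite sequence $\sigma$,
\[
c(\sigma,X,H^\infty)\asymp\varphi_X(1-1/M_\sigma),
\]
with constants depending only on $D$.
\end{thm}

Now let $X=H^p$ or $A^p(\beta)$. Its counterpart $X_\Pi$ in the half-plane $\Pi=\{\re x>0\}$ consists of the holomorphic functions for which, respectively,
\[
\|F\|^p=\sup_{t>0}\frac1{2\pi}\int_{\mathbb R}|F(t+iy)|^p\dd y
\quad\text{or}\quad
\|F\|^p=\frac{\beta+1}\pi\iint_\Pi|F(t+iy)|^p(2t)^\beta\dd t\dd y
\]
is finite. Put
\[
\kappa_X=\sup\bigg\{\Big|\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}F(x)G(x)e^x\dd x\Big|:\ \|F\|_{X_\Pi}\le1,\ \|G\|_{H^1_\Pi}\le1\bigg\}.
\]

\begin{thm}\label{asym}
Let $0<p<\infty$ and $X=H^p$ or $A^p(\beta)$. Put $d_\sigma=1-\max_j|\lambda_j|$. Then
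\begin{equation}\label{eq:asym}
c(\sigma,X,H^\infty)=(\kappa_X+o(1))M_\sigma^\gamma\qquad\text{as }M_\sigma d_\sigma\to\infty .
\end{equation}
In particular, uniformly in $r\in[0,1)$,
\begin{equation}\label{eq:asym2}
C_{n,r}(X,H^\infty)=(\kappa_X+o(1))\Big(n\,\frac{1+r}{1-r}\Big)^\gamma\qquad\text{as }n\to\infty .
\end{equation}
Moreover,
\begin{equation}\label{kap}
\frac{(2(\gamma+1)/e)^{\gamma+1}}{\Gamma(2\gamma+2)}\le\kappa_X\le\Big(\frac e{2\gamma}\Big)^\gamma .
\end{equation}
\end{thm}

We do not know a closed form for $\kappa_X$.

\begin{thm}\label{emb}
\begin{enumerate}
\item For every $X$, $n\ge2$ and $r\in[0,1)$,
\[
\mathcal E_{n,r}(H^\infty,X)\le9\,\varphi_X\Big(1-\frac{1-r}n\Big).
\]
\item Let $X=H^p$ or $A^p(\beta)$, let $0<p\le q\le\infty$ and $n\ge1$. Then $\mathcal E_{n,r}(H^q,X)$ is the supremum of $\|f\|_{H^q}/\|f\|_X$ over the functions $f=u/(1-rz)^n$, $u\in\mathcal P_n\setminus\{0\}$.
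\end{enumerate}
\end{thm}

\section{Main ingredients}\label{s3}

\subsection{Duality}

For $F\in\Hol$ put
\[
L_\sigma(F)=\frac1{2\pi i}\int_{\rho\T}\frac{F(z)}{B_\sigma(z)}\dd z,\qquad\max_j|\lambda_j|<\rho<1 .
\]
This does not depend on $\rho$ and vanishes on $B_\sigma\Hol$. If $f$ is a polynomial, then $\|f\|_\sigma$ is the distance from $f\bar B_\sigma$ to $H^\infty$ in $L^\infty(\T)$. The classical duality $(H^1_0)^*=L^\infty/H^\infty$ (see \cite[Chapter IV]{G}) gives
\begin{equation}\label{dual}
\|f\|_\sigma=\sup_{\|h\|_{H^1}\le1}|L_\sigma(fh)| .
\end{equation}
Both sides depend only on $f|_\sigma$, so \eqref{dual} holds for all $f\in\Hol$. It shows that $\|f\|_\sigma$ and $c(\sigma,X,H^\infty)$ are continuous in $\sigma$. Since the integral means of $h$ increase, it also gives
\begin{equation}\label{contour}
\|f\|_\sigma\le\frac{\max_{\rho\T}|f|}{\min_{\rho\T}|B_\sigma|},\qquad\max_j|\lambda_j|<\rho<1 .
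\end{equation}
Moving the dual integral to an interior contour is a standard device from the proof of the corona theorem \cite[Chapter VIII]{G}; here a circle suffices.

\subsection{An averaging lemma}

The next lemma is the source of both extremality statements. A related phenomenon is known on the real line: Hein\"avaara \cite{He} wrote the Loewner matrix at $n$ nodes as a positive average of confluent one-point matrices.

\begin{lem}\label{avg}
Let $K\subset\D$ be compact and hyperbolically convex, $\sigma\in K^n$ and $s>0$. There is a finite positive measure $\tau$ on $\partial K$ such that
\begin{equation}\label{eq:avg}
\frac1{|Q_\sigma(z)|^s}=\int_{\partial K}\frac{{\rm d}\tau(\mu)}{|1-\bar\mu z|^{ns}},\qquad z\in\T .
\end{equation}
For $z\in\D$ the same relation holds with $\ge$ in place of $=$.
\end{lem}

\begin{proof}
\textbf{Step 1. A measure on $K$.} The map $\xi(\lambda)=2\lambda/(1+|\lambda|^2)$ is the homeomorphism of $\D$ which takes the Poincar\'e model to the Klein model. It sends hyperbolic segments to straight ones, so $\xi(K)$ is convex. For $z\in\T$,
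\[
|1-\bar\lambda z|^2=(1+|\lambda|^2)A_\lambda(z),\qquad A_\lambda(z)=1-\re\big(\overline{\xi(\lambda)}z\big)>0 .
\]
For $t$ in the simplex $\Sigma=\{t_j\ge0,\ \sum t_j=1\}$ define $\mu_t\in K$ by $\xi(\mu_t)=\sum t_j\xi(\lambda_j)$. Then $\sum t_jA_{\lambda_j}=A_{\mu_t}$. We use the Dirichlet--Feynman formula
\[
\prod_{j=1}^nA_j^{-a}=\frac{\Gamma(na)}{\Gamma(a)^n}\int_\Sigma\Big(\sum_jt_jA_j\Big)^{-na}\prod_jt_j^{a-1}\dd t_1\cdots{\rm d}t_{n-1},\qquad a,A_j>0,
\]
which follows from $\Gamma(a)A_j^{-a}=\int_0^\infty u_j^{a-1}e^{-u_jA_j}\dd u_j$ on substituting $u_j=ut_j$. Taking $a=s/2$ and $A_j=A_{\lambda_j}(z)$, we obtain \eqref{eq:avg} with a finite positive measure carried by $K$ instead of $\partial K$.

\smallskip
\textbf{Step 2. Passing to $\partial K$.} Put $\alpha=ns/2$ and $P_\mu(z)=(1-|\mu|^2)/|1-\bar\mu z|^2$, $z\in\T$. The functions $\int_{\partial K}P_\mu^\alpha\dd\tau(\mu)$, $\tau\ge0$, form a convex cone in $C(\T)$. It is closed, by weak-$*$ compactness, because the $P_\mu$, $\mu\in K$, are uniformly bounded below. Suppose that $|Q_\sigma|^{-s}$ is not in this cone. By the Hahn--Banach theorem there is a real measure $\ell$ on $\T$ such that
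\[
\int|Q_\sigma|^{-s}\dd\ell>0,\qquad U(\mu):=\int P_\mu^\alpha\dd\ell\le0\quad(\mu\in\partial K).
\]
As a function of $\mu$, $P_\mu(z)$ is harmonic and $|\nabla P_\mu|=2P_\mu/(1-|\mu|^2)$. Hence
\[
\Delta P_\mu^\alpha=\frac{4\alpha(\alpha-1)}{(1-|\mu|^2)^2}P_\mu^\alpha .
\]
The same equation is satisfied by $U$ and by $V(\mu)=\int P_\mu^\alpha\dd m>0$. Therefore
\[
\operatorname{div}\big(V^2\nabla(U/V)\big)=V\Delta U-U\Delta V=0,
\]
and $U/V$ obeys the maximum principle. Thus $U\le0$ on $K$. By Step 1, $\int|Q_\sigma|^{-s}\dd\ell\le0$, a contradiction. This proves \eqref{eq:avg}.

Finally, $\int|Q_\sigma(z)/(1-\bar\mu z)^n|^s\dd\tau(\mu)$ is subharmonic in $\D$, continuous in $\overline\D$ and equal to $1$ on $\T$. So it is at most $1$ in $\D$.
\end{proof}

\section{Estimates of Blaschke products}\label{s4}

From now on we write $B=B_\sigma$, $M=M_\sigma$, $d=d_\sigma$ and $\rho_\sigma=1-\frac1{2M}$.

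\begin{prop}\label{bl}
\begin{enumerate}
\item If $\max_j|\lambda_j|\le r<\rho<1$, then $|B|\ge\big(\frac{\rho-r}{1-\rho r}\big)^n$ on $\rho\T$. In particular, $|B|\ge1/9$ on $\rho\T$ if $n\ge2$ and $\rho=1-\frac{1-r}n$.
\item $|B(z)|\ge1/2$ for $\rho_\sigma\le|z|\le1$.
\item For every $A\ge1$ there is $w\in\D$ such that
\[
1/M\le1-|w|\le A/M,\qquad|B(w)|\le e^{-A/8}.
\]
\item Along any sequence of $\sigma$'s with $Md\to\infty$ and $|B'(1)|/M\to a$, we have $B(1-x/M)/B(1)\to e^{-ax}$ locally uniformly in $x\in\mathbb C$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Use $|b_\lambda(z)|\ge(|z|-|\lambda|)/(1-|z||\lambda|)$. For the special value of $\rho$,
\[
\frac{\rho-r}{1-\rho r}=\frac{n-1}{n+r},\qquad\Big(\frac{n-1}{n+1}\Big)^n\ge\frac19 .
\]

(2) Since $|B'|\le M$ in $\D$, we have $|B(z)|\ge1-M(1-|z|)$. Note that this also gives $1-|\lambda_j|\ge1/M$ for all $j$.

(3) If $1-|\lambda_j|\le A/M$ for some $j$, take $w=\lambda_j$. Otherwise choose $\zeta\in\T$ with $|B'(\zeta)|=M$ and put $w=(1-A/M)\zeta$. Then $|1-\bar\lambda_jw|\le|\zeta-\lambda_j|+A/M\le2|\zeta-\lambda_j|$, so
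\[
-\log|B(w)|\ge\frac12\sum_j\big(1-|b_{\lambda_j}(w)|^2\big)
=\frac{1-|w|^2}2\sum_j\frac{1-|\lambda_j|^2}{|1-\bar\lambda_jw|^2}\ge\frac A{2M}\cdot\frac M4 .
\]

(4) We have
\[
\frac{B'(z)}{B(z)}=\sum_j\frac{1-|\lambda_j|^2}{(z-\lambda_j)(1-\bar\lambda_jz)} .
\]
At $z=1$ the terms are positive and their sum is $|B'(1)|$. For fixed $R$ and $|z-1|\le R/M$, each term equals its value at $1$ times $1+O(R/(Md))$. Hence $B'/B=M(a+o(1))$ uniformly in this disc, and it remains to integrate.
\end{proof}

\section{Proofs of the upper bounds}\label{s5}

\subsection{Theorem \ref{one} and Corollary \ref{mat}}

By \eqref{contour} and part (1) of Proposition \ref{bl}, the Taylor polynomials of $f$ converge to $f$ in the seminorms $\|\cdot\|_\sigma$, uniformly in $\sigma\in K^n$. So we may assume that $f$ is a polynomial, and take the integral in \eqref{dual} over $\T$. There
\[
1/B_\sigma=(-\bar z)^n\,Q_\sigma^2\,|Q_\sigma|^{-2}.
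\]
The substitution $k=hQ_\sigma^2$ is a bijection of $H^1$. It shows that $\|f\|_\sigma$ is the least constant $S$ for which
\begin{equation}\label{lin}
\bigg|\int_\T fk\,\bar z^{\,n-1}\frac{{\rm d}m}{|Q_\sigma|^2}\bigg|\le S\int_\T|k|\,\frac{{\rm d}m}{|Q_\sigma|^2},\qquad k\in H^1 .
\end{equation}
The nodes now enter only through the weight $|Q_\sigma|^{-2}$. Let $S$ be the right-hand side of \eqref{eq:one}. Then \eqref{lin} holds with the weight $|1-\bar\mu z|^{-2n}$ for every $\mu\in\partial K$. Integrating against the measure $\tau$ of Lemma \ref{avg}, with $s=2$, we obtain \eqref{lin} with the weight $|Q_\sigma|^{-2}$. This proves \eqref{eq:one}. The formula for $C_{n,r}$ follows with $K=\{|z|\le r\}$.

Since $b_\mu$ is an involution of $\D$, the Carath\'eodory--Schur theorem gives
\[
\|f\|_{\sigma_{n,\mu}}=\|f\circ b_\mu\|_{\sigma_{n,0}}=\|f(b_\mu(J_n))\| .
\]
Corollary \ref{mat} now follows from \eqref{vN} and \eqref{eq:one}. For $f=z^k$ this norm depends only on $|\mu|$, by rotation. \qed

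\subsection{The upper bounds in Theorems \ref{main} and \ref{indiv}}

For $n=1$ we have $C_{1,r}(X,H^\infty)=\varphi_X(r)$. For $n\ge2$, \eqref{nine} follows from \eqref{contour} and part (1) of Proposition \ref{bl}. Part (2) gives in the same way
\[
c(\sigma,X,H^\infty)\le2\varphi_X(\rho_\sigma)
\]
for every $X$. Under \eqref{doub} this is at most $2D\varphi_X(1-1/M)$. \qed

\subsection{Theorem \ref{emb}}

Let $f=u/Q_\sigma\in\mathcal R_{n,r}$.

(1) We argue as in the Bernstein--Walsh lemma. The function $f/B=u/\prod(\lambda_j-z)$ is holomorphic in $|z|>r$ and at infinity. With $\rho=1-\frac{1-r}n$ this gives
\[
\|f\|_\infty=\max_\T|f/B|\le\max_{\rho\T}|f/B|\le9\,\varphi_X(\rho)\|f\|_X .
\]

(2) Let $E$ be the supremum in the statement; clearly $E\le\mathcal E_{n,r}(H^q,X)$. Put $f_\mu=u/(1-\bar\mu z)^n$. By rotation, $\|f_\mu\|_{H^q}\le E\|f_\mu\|_X$ for $|\mu|=r$. Lemma \ref{avg} with $s=p$ gives $|f|^p=\int|f_\mu|^p\dd\tau$ on $\T$ and $|f|^p\ge\int|f_\mu|^p\dd\tau$ in $\D$. By Minkowski's inequality in $L^{q/p}(\T)$,
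\[
\|f\|_{H^q}^p\le\int\|f_\mu\|_{H^q}^p\dd\tau\le E^p\int\|f_\mu\|_X^p\dd\tau\le E^p\|f\|_X^p .\qed
\]

\section{Proofs of the lower bounds}\label{s6}

\subsection{The lower bounds in Theorems \ref{main} and \ref{indiv}}

Assume \eqref{doub}. Choose an integer $j\ge0$, depending only on $D$, such that $A=2^j$ satisfies
\[
2e^{-A/8}D^{j+1}\le1/2 .
\]
Let $w$ be given by part (3) of Proposition \ref{bl}, and write $\rho=\rho_\sigma$. Then $|w|<\rho$ and $1-|w|\le2^{j+1}(1-\rho)$, whence
\begin{equation}\label{cmp}
\varphi_X(\rho)\le D^{j+1}\varphi_X(|w|).
\end{equation}
Let $\|f\|_X\le1$ and let $g\in H^\infty$ interpolate $f$ on $\sigma$. The maximum principle for $(f-g)/B$ in $|z|\le\rho$ gives
\[
|f(w)-g(w)|\le2|B(w)|\big(\varphi_X(\rho)+\|g\|_\infty\big).
\]
Taking the infimum over $g$ and using \eqref{cmp}, we get
\begin{equation}\label{key}
|f(w)|\le3\|f\|_\sigma+2e^{-A/8}\varphi_X(\rho)\le3\,c(\sigma,X,H^\infty)+\tfrac12\varphi_X(|w|).
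\end{equation}
Under the hypotheses of Theorem \ref{indiv}, the supremum of the left-hand side over $f$ is $\varphi_X(|w|)$. Hence
\[
c(\sigma,X,H^\infty)\ge\frac{\varphi_X(|w|)}6\ge\frac{\varphi_X(\rho_\sigma)}{6D^{j+1}},
\]
which completes the proof of Theorem \ref{indiv}.

For a general $X$ satisfying \eqref{doub}, apply \eqref{key} to all the rotated pairs $(\zeta\sigma,\zeta w)$, $\zeta\in\T$. The same lower bound follows for $\sup_\zeta c(\zeta\sigma,X,H^\infty)$. If $\sigma=\sigma_{n,r}$, then $M=n\frac{1+r}{1-r}$ and $\rho_\sigma\ge1-\frac{1-r}n$. This proves the lower bound in \eqref{conj}. \qed

\subsection{Necessity of the doubling condition}

Let $t=(1+r)/2$. Then $\frac{t-r}{1-tr}=\frac1{2+r}\ge\frac13$, so \eqref{contour} gives $C_{4,r}(X,H^\infty)\le81\,\varphi_X(t)$. On the other hand, $1-\frac{1-r}4=\frac{1+t}2$. Thus \eqref{conj} with $n=4$ implies \eqref{doub} for $t\ge1/2$. For $t<1/2$, \eqref{doub} holds because $\varphi_X(0)>0$. \qed

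\subsection{A counterexample of polynomial growth}

Let $N_1=2$, $N_{j+1}=N_j^4$, and
\[
w_k=\sup_{j\ge1}\min\big(N_j,e^{k/N_j}\big),\qquad\|f\|_X^2=\sum_{k\ge0}\frac{|\hat f(k)|^2}{w_k}.
\]
Considering $k\ge N_j$ and $k<N_j$ separately, we see that $1\le w_k\le k+1$. So $H^2\subset X\subset A^2(0)$. We have $\varphi_X(t)^2=\sum w_kt^{2k}$.

Let $N=N_j$, $j\ge2$. Then $w_k\le N^{1/4}+e^{k/N}$ for all $k$, and $w_k\ge N$ for $k\ge N\log N$. Consequently
\[
\varphi_X(e^{-1/N})^2\lesssim N^{5/4},\qquad
\varphi_X(e^{-1/(4N)})^2\ge N\sum_{k\ge N\log N}e^{-k/(2N)}\gtrsim N^{3/2}.
\]
As $1-e^{-1/N}\le4(1-e^{-1/(4N)})$, condition \eqref{doub} fails, and so does \eqref{conj}. The proof of Theorem \ref{main} is complete. \qed

\section{Proof of the asymptotic formula}\label{s7}

In this section $X=H^p$ or $A^p(\beta)$, $c=c(\sigma,X,H^\infty)$ and $\rho=\rho_\sigma$. We show that the extremal functions concentrate at one boundary point, on the scale $1/M$, and then rescale to the half-plane.

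\subsection{Concentration of extremal functions}

By \eqref{dual} and a normal family argument, there are $f$ and $h$ with
\[
\|f\|_X=\|h\|_{H^1}=1,\qquad L_\sigma(fh)=c .
\]
After a rotation of $\sigma$, $f$ and $h$, we may assume that $\max_{\rho\T}|f|=|f(\rho)|$. Then \eqref{contour} and Theorem \ref{indiv} give
\begin{equation}\label{peak}
|f(\rho)|\ge c/2\gtrsim M^\gamma .
\end{equation}
The proof of the next lemma combines a variational argument going back to F.~Riesz (compare \cite[Lemma 3]{BS}) with the exclusion of dichotomy in Lions's concentration-compactness method \cite{L}.

\begin{lem}\label{tight}
For every $\varepsilon>0$ there is $R$, depending only on $\varepsilon$ and $X$, such that
\[
\int_{\{\zeta\in\T:\ M|1-\rho\zeta|\ge R\}}|h(\rho\zeta)|\dd m(\zeta)\le4\varepsilon .
\]
\end{lem}

\begin{proof}
\textbf{Step 1. Variational identities.} Let ${\rm d}\nu=|h|\dd m$, and let $\phi$ belong to the disc algebra. For real $t$, the number $\re L_\sigma(fhe^{t\phi})$ is at most $c\|he^{t\phi}\|_{H^1}$ and at most $c\|fe^{t\phi}\|_X$, with equalities at $t=0$. Differentiating at $t=0$, for both $\phi$ and $i\phi$, we get
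\begin{equation}\label{EL}
c^{-1}L_\sigma(fh\phi)=\int\phi\dd\nu=\int\phi\,|f|^p\dd v .
\end{equation}
So the measures $\nu$ and $|f|^pv$ give the same integral to every harmonic function continuous in $\overline\D$. Since $|\phi|$ is majorized by its Poisson integral, $\int|\phi||f|^p\dd v\le\int|\phi|\dd\nu$. If $\re\phi>0$ in $\overline\D$, this reads $\|f\phi^{1/p}\|_X^p\le\int|\phi|\dd\nu$. Put $\theta=1+1/p$. The pointwise estimate for $f\phi^{1/p}$, and \eqref{EL} applied to $\phi^\theta$, yield
\begin{gather}
|\phi(\rho)|\,|f(\rho)|^p(1-\rho^2)^{\gamma p}\le\int|\phi|\dd\nu,\label{a}\\
\Big|\int\phi^\theta\dd\nu\Big|=c^{-1}\big|L_\sigma(f\phi^{1/p}\cdot h\phi)\big|\le\Big(\int|\phi|\dd\nu\Big)^\theta .\label{b}
\end{gather}

\textbf{Step 2. Concentration of $\nu$.} Put $x=M(1-z)$ and $\phi_R=(1+x/R)^{-1}$. Since $\re x\ge0$ in $\overline\D$,
\[
|\phi_R|\le\min(1,R/|x|),\qquad|1-\phi_R^\theta|\le\theta|x|/R .
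\]
We have $\phi_1(\rho)=2/3$ and $1-\rho^2\ge1/(2M)$. By \eqref{peak} and \eqref{a}, $\int|\phi_1|\dd\nu\ge2\delta$ for some $\delta>0$ depending only on $X$. Hence $\nu(|x|\le1/\delta)\ge\delta$.

Let $N\ge2$ be an integer. One of the $N$ disjoint sets
\[
\{N^{2j}/\delta<|x|\le N^{2j+2}/\delta\},\qquad0\le j<N,
\]
has $\nu$-measure at most $1/N$. For this $j$ put $R=N^{2j+1}/\delta$ and $u=\nu(|x|\le R/N)\in[\delta,1]$. Split the integrals in \eqref{b}, with $\phi=\phi_R$, at $|x|=R/N$ and $|x|=RN$. This gives
\[
u-\frac{\theta+2}N\le\Big(u+\frac2N\Big)^\theta .
\]
Since $\theta>1$, the function $u-u^\theta$ is bounded away from zero on $[\delta,1-\varepsilon]$. So $u>1-\varepsilon$ once $N=N(\varepsilon,X)$ is large. Thus $\nu(|x|>R_1)\le\varepsilon$, where $R_1=N^{2N}/\delta$.

\smallskip
\textbf{Step 3. Passing to $\rho\T$.} Now let $R=R_1/\varepsilon$ and $\psi=x/(R+x)$. Then $|\psi|\le\min(1,|x|/R)$, so $\|h\psi\|_{H^1}\le2\varepsilon$. Also $|\psi|\ge1/2$ where $|x|\ge R$. The lemma follows because the mean of $|h\psi|$ over $\rho\T$ is at most $\|h\psi\|_{H^1}$.
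\end{proof}

\subsection{The limiting problem}

Let $\omega(z)=2M\frac{1-z}{1+z}$. Then $-\omega'=4M/(1+z)^2$ and $(1-|z|^2)|\omega'|=2\re\omega$. The formulas
\begin{equation}\label{iso}
f=(-\omega')^\gamma\,F\circ\omega,\qquad h=-\omega'\cdot G\circ\omega
\end{equation}
define isometries of $X_\Pi$ onto $X$ and of $H^1_\Pi$ onto $H^1$ (see \cite[Chapter II]{G} for Hardy spaces; for Bergman spaces this is a change of variable). In particular $|F(x)|\le(2\re x)^{-\gamma}\|F\|_{X_\Pi}$.

For $F$ and $G$ in the unit balls and $a\ge0$, put
\[
I_a(F,G)=\frac1{2\pi i}\int_{t-i\infty}^{t+i\infty}F(x)G(x)e^{ax}\dd x .
\]
By Cauchy's theorem this does not depend on $t>0$, and $|I_a|\le e^{at}(2t)^{-\gamma}$. Letting $t\to\infty$ shows that $I_0=0$. Taking $a=1$ and $t=\gamma$ gives the upper bound in \eqref{kap}. The lower bound in \eqref{kap} is the value of $I_1$ at the unit vectors
\[
F=(2b)^\gamma(x+b)^{-2\gamma},\qquad G=2b(x+b)^{-2},\qquad b=\gamma+1 .
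\]
For $a>0$ the dilations $a^{-\gamma}F(x/a)$ and $a^{-1}G(x/a)$ preserve the norms. Hence
\begin{equation}\label{scale}
|I_a(F,G)|\le\kappa_Xa^\gamma,\qquad a\ge0 .
\end{equation}

Consider a sequence of $\sigma$'s with $Md\to\infty$ (so $M\to\infty$) and $|B'(1)|/M\to a$. Let $F_\sigma\to F$ and $G_\sigma\to G$ locally uniformly in $\Pi$, all in the unit balls, and define $f_\sigma,h_\sigma$ by \eqref{iso}. Parametrize $\rho\T$ by $z=\rho e^{-iy/M}$, $|y|\le\pi M$, and note that $M|1-z|\ge|y|/\pi$. Then
\begin{equation}\label{int}
\frac{B(1)L_\sigma(f_\sigma h_\sigma)}{M^\gamma}
=\frac1{2\pi}\int_{-\pi M}^{\pi M}z\,\frac{f_\sigma(z)}{M^\gamma}\,\frac{h_\sigma(z)}M\,\frac{B(1)}{B(z)}\dd y .
\end{equation}
Uniformly for bounded $y$, both $M(1-z)$ and $\omega(z)$ tend to $x=\frac12+iy$, and $-\omega'(z)/M\to1$. By part (4) of Proposition \ref{bl}, the integrand tends to $F(x)G(x)e^{ax}$ locally uniformly. Its modulus is at most $2^{\gamma+1}|h_\sigma(z)|/M$. Therefore \eqref{int} tends to $I_a(F,G)$, provided that
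\begin{equation}\label{tail}
\lim_{R\to\infty}\ \sup_\sigma\ \frac1M\int_{R<|y|\le\pi M}|h_\sigma(z)|\dd y=0 .
\end{equation}

\subsection{Completion of the proof of Theorem \ref{asym}}

Take any sequence of $\sigma$'s with $Md\to\infty$. Rotations change none of $c$, $M$, $d$.

\smallskip
\textbf{The upper bound.} Let $f_\sigma,h_\sigma$ be extremal pairs, rotated as in \eqref{peak}. Condition \eqref{tail} holds by Lemma \ref{tight}. Every subsequence has a further subsequence along which $|B'(1)|/M\to a\in[0,1]$ and $F_\sigma$, $G_\sigma$ converge locally uniformly. The limits lie in the unit balls, by Fatou's lemma. Along it, $c/M^\gamma\to|I_a(F,G)|\le\kappa_X$, by \eqref{scale}. Hence $\limsup c/M^\gamma\le\kappa_X$.

\smallskip
\textbf{The lower bound.} Rotate $\sigma$ so that $|B'(1)|=M$; then $a=1$. Fix $F$ and $G$ in the unit balls, with $|G(x)|\le C|1+x|^{-2}$ in $\Pi$. Such $G$ are dense in the unit ball of $H^1_\Pi$, as one sees by considering $G(x+\varepsilon)(1+\varepsilon x)^{-2}$. Take $F_\sigma=F$ and $G_\sigma=G$. On $\rho\T$,
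\[
|h_\sigma(z)|\le\frac{4CM}{|2+(2M-1)(1-z)|^2}\le\frac{4CM}{(M|1-z|)^2}\le\frac{4\pi^2CM}{y^2},
\]
so \eqref{tail} holds. By \eqref{dual}, $\liminf c/M^\gamma\ge|I_1(F,G)|$. The supremum over $F$ and $G$ is $\kappa_X$, and \eqref{eq:asym} follows.

\smallskip
For $\sigma=\sigma_{n,r}$ we have $M=n\frac{1+r}{1-r}$ and $Md=n(1+r)\ge n$. Thus \eqref{eq:asym2} follows from \eqref{eq:asym} and Theorem \ref{one}, uniformly in $r$. \qed

\begin{rem}
Let $0<q<1$ and $1/q=1+1/p$. The unit ball of $H^q$ is the product of the unit balls of $H^p$ and $H^1$. By \eqref{dual}, $C_{k+1,0}(H^p,H^\infty)$ is the norm $C(k,q)$ of the $k$-th Taylor coefficient on $H^q$, studied by Brevig and Saksman \cite{BS}. So \eqref{eq:asym2} refines the Hardy--Littlewood estimate $C(k,q)\lesssim k^{1/q-1}$ to $C(k,q)\sim\kappa_{H^p}k^{1/q-1}$.
\end{rem}

\end{document}
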